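\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\rh}{{\rm h}}
\newcommand{\tr}{{\rm tr}_{\cL\Gamma}}
\newcommand{\ddet}{{\rm det}_{\cL\Gamma}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Tubes, Entropy and Determinants]{Haar Measure of Tubes, Entropy and Fuglede-Kadison Determinants}
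\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem: if $\Gamma$ is a countable amenable group and $f\in\Zb\Gamma$ is invertible in the group von Neumann algebra, then the action of $\Gamma$ on the dual of $\Zb\Gamma/\Zb\Gamma f$ has entropy equal to the logarithm of the Fuglede-Kadison determinant of $f$. Both quantities are read off from the Haar measure of a tube around the dual group. The tools are the Cauchy-Binet formula, the Weierstrass approximation theorem and H\"older's inequality. One further application of Jensen's inequality gives the extension to non-zero-divisors due to Li and Thom.
\end{abstract}


\maketitle

\section{Introduction} \label{S-introduction}

A single element of an integral group ring determines both a dynamical system and a Hilbert space operator, and the entropy of the first is a determinant of the second. The purpose of this paper is to explain this equality by one volume computation.

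Let $\Gamma$ be a countable amenable group, let $f\in\Zb\Gamma$, and put $\Tb=\Rb/\Zb$. The Pontryagin dual of $\Zb\Gamma/\Zb\Gamma f$ is the compact group
$$X_f=\{x\in\Tb^\Gamma: fx=0\},$$
on which $\Gamma$ acts by right shifts (see Section~\ref{SS-entropy}). We call this action $\alpha_f$ and its entropy $\rh(\alpha_f)$.

For $\Gamma=\Zb$ this entropy was computed by Yuzvinski\u{\i} \cite{Yuz}. For $\Gamma=\Zb^d$ and $f\neq0$, Lind, Schmidt and Ward \cite{LSW} identified it with the logarithmic Mahler measure of $f$. Deninger \cite{Den} proposed that in general the role of the Mahler measure is played by the Fuglede-Kadison determinant $\ddet f$ \cite{FK}, taken in the group von Neumann algebra $\cL\Gamma$. Under extra assumptions on $\Gamma$ and $f$ this was verified in \cite{Den,DS}. The following theorem, which we reprove here, is the main result of Li's paper \cite{Li}.

\begin{theorem} \label{T-main}
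If $\Gamma$ is a countable amenable group and $f\in\Zb\Gamma$ is invertible in $\cL\Gamma$, then
$$\rh(\alpha_f)=\log\ddet f.$$
\end{theorem}

Li's proof treats positive $f$ first, by an $\ell^2$-version of topological entropy and lattice point counts. For general $f$ it obtains a lower bound by perturbing square compressions of $f$ along Ornstein-Weiss quasitilings, and it concludes by applying an addition formula for entropy to $f^*f$. Li and Thom \cite{LT} extended the theorem to all non-zero-divisors. They too begin with the positive case, and they pass to the general one with the help of Peters' entropy formula. Hayes \cite{Hayes} extended it to sofic groups by counting approximate kernels of perturbed sofic matrices; see also \cite[Chapter 14]{KL16}. To deduce Theorem~\ref{T-main} from his result one also needs the agreement of sofic and classical entropy \cite{KL13}.

Our proof has no separate positive case, and it uses no addition formula, quasitiling, perturbation, lattice point count or alternative definition of entropy. Let $Q\subseteq\Tb^\Gamma$ be the cube of side $\varepsilon$. For finite $F\subseteq\Gamma$ consider the \emph{tube}
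$$T_F=\{u\in\Tb^\Gamma: fu \text{ agrees on } F \text{ with } fq \text{ for some } q\in Q\}.$$
If $\Gamma$ is finite and $\varepsilon$ is small, then $T_\Gamma$ is a disjoint union of $|X_f|$ translates of $Q$, and its Haar measure is also the volume of the parallelepiped $f[0,\varepsilon]^\Gamma$. This gives the theorem for finite groups. The general case follows the same pattern, in three steps.

First, in Section~\ref{S-tube}, we show that $T_F$ has Haar measure about $(\varepsilon\ddet f)^{|F|}$ when $F$ is a F{\o}lner set. We keep the rows of $f$ indexed by $F$ in their entirety, instead of cutting them down to a square matrix. The resulting rectangular matrix always has full rank, which is why no perturbation is needed.

Second, in Section~\ref{S-upper}, we pack disjoint cubes into $T_F$. This bounds the entropy from above.

Third, in Section~\ref{S-lower}, we cover $X_f+Q$ by boxes, and use compactness and H\"older's inequality to bound the measure of $T_F$ by the number of boxes. This bounds the entropy from below.

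Invertibility of $f$ enters only through one limit of finite determinants. In Section~\ref{S-consequence}, after concluding the proof of Theorem~\ref{T-main}, we verify that limit for non-zero-divisors. This recovers the theorem of Li and Thom on principal actions (Theorem~\ref{T-LT}).

The ingredients have the following sources; all three lemmas are proved below. Lemma~\ref{L-Szego} is due to Deninger \cite[Theorem 3.2]{Den}, and its proof is his, based on L\"uck's approximation of traces \cite[Lemma 13.42]{Luck}. Lemma~\ref{L-cube} is a weak form of the classical formula for the volume of a zonotope \cite{Shephard}. Lemma~\ref{L-Holder} is a case of Finner's generalization \cite{Finner} of the Loomis-Whitney inequality. That inequalities of this kind can replace tiling arguments is known from \cite{JMO,DFR}. Computing entropy by Haar measure goes back to R.~Bowen \cite{Bowen} and is used in \cite{LSW}, and approximate solutions of $fx=0$ are central to \cite{LT,Hayes}. For $\Gamma=\Zb$, Dubbini and Monge \cite{DM} related neighbourhoods of the set of finite linear recurrences modulo $1$ to the Mahler measure, in work on Kronecker's theorem; our first step is close to this in spirit. To our knowledge, the derivation of the entropy formula from the measure of $T_F$ is new.

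\section{Preliminaries} \label{S-preliminary}

We write $e$ for the identity of $\Gamma$, and fix a left F{\o}lner sequence $\{F_n\}_{n\in\Nb}$. Thus the $F_n$ are nonempty finite sets with $|KF_n\setminus F_n|/|F_n|\to0$ for every finite $K\subseteq\Gamma$. We allow $\Gamma$ to be finite. For finite $L,F\subseteq\Gamma$ put
$$\Int_LF=\{\gamma\in F: L\gamma\subseteq F\}.$$
Since $|F\setminus\Int_LF|\le|L|\cdot|LF\setminus F|$, we have $|\Int_LF_n|/|F_n|\to1$.

\subsection{Background on the Action and Its Entropy} \label{SS-entropy}

For $a\in\Zb\Gamma$, $\gamma\in\Gamma$ and $u\in\Tb^\Gamma$, define $au$ and $\sigma_\gamma u$ in $\Tb^\Gamma$ by
\begin{equation} \label{E-convolution}
(au)_s=\sum_{t\in\Gamma}a_{st^{-1}}u_t,\qquad (\sigma_\gamma u)_s=u_{s\gamma}.
\end{equation}
These two operations commute. The pairing $\langle a,u\rangle=(au)_e$ identifies $\Tb^\Gamma$ with the dual of $\Zb\Gamma$, and $\langle\gamma^{-1}a,u\rangle=(au)_\gamma=\langle a,\sigma_\gamma u\rangle$. So the annihilator of $\Zb\Gamma f$ is $X_f$, and the dual action $\alpha_f$ is the restriction of $\sigma$. We denote by $\mu$ the Haar probability measure of the whole group $\Tb^\Gamma$.

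For a finite open cover $\cU$ of $X_f$, let $N(\cU)$ be the least size of a subcover, and let $\cU^F=\bigvee_{\gamma\in F}\sigma_\gamma^{-1}\cU$. The topological entropy is
\begin{equation} \label{E-entropy}
\rh(\alpha_f)=\sup_{\cU}\lim_{n\to\infty}\frac{1}{|F_n|}\log N(\cU^{F_n}).
\end{equation}
The limits exist, although our arguments would work equally with $\limsup$ or $\liminf$. By \cite[Theorem 2.2]{Den}, the number \eqref{E-entropy} is also the entropy of $\alpha_f$ with respect to the Haar measure of $X_f$, so one symbol serves for both. We work only with \eqref{E-entropy}.

\subsection{Background on the Determinant} \label{SS-determinant}

The first formula in \eqref{E-convolution} also lets $a\in\Rb\Gamma$ act on $\ell^2(\Gamma)$, with matrix $(a_{st^{-1}})_{s,t\in\Gamma}$. The transposed matrix is that of $a^*$, where $(a^*)_s=a_{s^{-1}}$. These operators generate the von Neumann algebra $\cL\Gamma$. All diagonal entries of an operator $g\in\cL\Gamma$ are equal, and their common value $\tr g$ defines a tracial state. For invertible $f$ one sets
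$$\log\ddet f=\tfrac12\tr\log(f^*f).$$
The trace property gives $\tr\,\varphi(f^*f)=\tr\,\varphi(ff^*)$ for polynomials $\varphi$, and hence for continuous $\varphi$. So we may replace $f^*f$ by $ff^*$ in this definition.

\begin{notation}
For $g\in\cL\Gamma$ and nonempty finite $F\subseteq\Gamma$, let $g_F$ be the $F\times F$ submatrix of $g$. For $f\in\Zb\Gamma$ put $K_f=\{e\}\cup(\supp f)^{-1}$ and $\|f\|_1=\sum_s|f_s|$. The usual trace and determinant of a finite matrix are written $\Tr$ and $\det$.
\end{notation}

By \eqref{E-convolution}, the restriction $(fu)|_F$ depends only on $u|_{K_fF}$.

\section{Haar Measure of Tubes} \label{S-tube}

The aim of this section is Proposition~\ref{P-tube}. We start with two known lemmas.

\begin{lemma} \label{L-Szego}
If $g\in\Rb\Gamma$ is positive and invertible in $\cL\Gamma$, then every $g_F$ is positive definite, and
$$\lim_{n\to\infty}\frac{1}{|F_n|}\log\det g_{F_n}=\tr\log g.$$
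\end{lemma}

\begin{proof}
Choose numbers $0<a<b$ with $a\le g\le b$. Then $a\le g_F\le b$ for every $F$, and $\log\det g_F=\Tr\log g_F$. Since $\log$ is a uniform limit of polynomials on $[a,b]$, it is enough to show that $|F_n|^{-1}\Tr((g_{F_n})^k)\to\tr(g^k)$ for each $k\ge1$.

Let $L=(\{e\}\cup\supp g)^k$. If $\gamma\in\Int_LF$, then the vectors $\gamma,g\gamma,\dots,g^k\gamma$ are all supported in $F$, so the $(\gamma,\gamma)$ entry of $(g_F)^k$ equals $\tr(g^k)$. The remaining diagonal entries are bounded by $b^k$, and their proportion tends to $0$ along $\{F_n\}$.
\end{proof}

\begin{lemma} \label{L-cube}
Let $A$ be a real $k\times l$ matrix with $1\le k\le l$, and put $c=2^{l-k}\binom{l}{k}$. Then
$$c^{-1}\det(AA^*)^{1/2}\le\vol(A[0,1]^l)\le c\det(AA^*)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $M$ be the largest absolute value of a $k\times k$ minor of $A$. The cube $[0,1]^l$ has $c$ faces of dimension $k$. Their images under $A$ are parallelepipeds, whose volumes are the absolute values of the minors.

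These images cover $A[0,1]^l$. Indeed, if $z\in[0,1]^l$ has more than $k$ coordinates in $(0,1)$, then some nonzero vector of $\ker A$ is supported on those coordinates. Moving $z$ along this vector until one of them reaches $0$ or $1$ lowers their number and does not change $Az$. Repeating this brings $z$ to a $k$-dimensional face.

Hence $M\le\vol(A[0,1]^l)\le cM$. By the Cauchy-Binet formula, $\det(AA^*)$ is the sum of the squares of the $\binom{l}{k}$ minors, so also $M\le\det(AA^*)^{1/2}\le cM$.
\end{proof}

From here to the end of Section~\ref{S-lower}, let $f\in\Zb\Gamma$ be invertible in $\cL\Gamma$. Lemma~\ref{L-Szego}, applied to $ff^*$, shows that $\det(ff^*)_F>0$ for every $F$ and that
\begin{equation} \label{E-limit}
\lim_{n\to\infty}\frac{1}{2|F_n|}\log\det(ff^*)_{F_n}=\log\ddet f\in\Rb.
\end{equation}
This is the only use we make of invertibility.

\begin{definition} \label{D-tube}
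Let $0<\varepsilon<1/\|f\|_1$; in particular $\varepsilon<1$. Let $Q$ be the image of $[0,\varepsilon]^\Gamma$ in $\Tb^\Gamma$. For nonempty finite $F\subseteq\Gamma$, the \emph{tube} of width $\varepsilon$ over $F$ is the compact set
$$T_F=\{u\in\Tb^\Gamma:(fu)|_F=(fq)|_F\text{ for some }q\in Q\}.$$
\end{definition}

\begin{proposition} \label{P-tube}
For every $0<\varepsilon<1/\|f\|_1$,
$$\lim_{n\to\infty}\frac{1}{|F_n|}\log\mu(T_{F_n})=\log\varepsilon+\log\ddet f.$$
\end{proposition}

\begin{proof}
Fix $F$, put $E=K_fF\supseteq F$, and let $A$ be the $F\times E$ submatrix of $f$. It contains every nonzero entry of the rows of $f$ indexed by $F$. Therefore $(fu)|_F=A(u|_E)$ and $AA^*=(ff^*)_F$. In particular $A$ has rank $|F|$.

It follows that the homomorphism $\Phi:\Tb^\Gamma\to\Tb^F$, $\Phi(u)=(fu)|_F$, is onto, and so carries $\mu$ to the Haar probability measure of $\Tb^F$. We have $T_F=\Phi^{-1}(\Phi(Q))$, and $\Phi(Q)$ is the reduction of $A[0,\varepsilon]^E$ modulo $\Zb^F$. Two points of $A[0,\varepsilon]^E$ differ by at most $\varepsilon\|f\|_1<1$ in each coordinate, so reduction is injective on this set. Thus
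$$\mu(T_F)=\vol(A[0,\varepsilon]^E)=\varepsilon^{|F|}\vol(A[0,1]^E).$$
Put $m=|E\setminus F|$. Lemma~\ref{L-cube} gives
$$\Big|\log\mu(T_F)-|F|\log\varepsilon-\tfrac12\log\det(ff^*)_F\Big|\le\log\Big(2^m\binom{|E|}{m}\Big)\le m\log\frac{6|E|}{m},$$
where the last expression is read as $0$ if $m=0$. Along $\{F_n\}$ we have $m/|F|\to0$ and $|E|/|F|\to1$, so the right side divided by $|F|$ tends to $0$. Now apply \eqref{E-limit}.
\end{proof}

\section{Proof of $\rh(\alpha_f)\le\log\ddet f$} \label{S-upper}

Here we pack cubes into the tube. For $u,v\in\Tb^\Gamma$ and nonempty finite $E\subseteq\Gamma$, let $d_E(u,v)$ be the maximum over $s\in E$ of the distance from $u_s$ to $v_s$ in $\Rb/\Zb$.

\begin{proposition} \label{P-upper}
One has $\rh(\alpha_f)\le\log\ddet f$.
\end{proposition}

\begin{proof}
Let $\cU$ be a finite open cover of $X_f$. By Lebesgue's number lemma, there are a finite set $K\supseteq K_f$ and $0<\varepsilon<1/\|f\|_1$ such that every closed $d_K$-ball of radius $\varepsilon$ in $X_f$ lies in a member of $\cU$. Since $d_K(\sigma_\gamma x,\sigma_\gamma y)=d_{K\gamma}(x,y)$, every closed $d_{KF}$-ball of radius $\varepsilon$ in $X_f$ lies in a member of $\cU^F$. Take a maximal set $S\subseteq X_f$ whose distinct points are at $d_{KF}$-distance greater than $\varepsilon$. The balls centred at the points of $S$ cover $X_f$, so $N(\cU^F)\le|S|$.

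Let $B$ be the set of $u\in\Tb^\Gamma$ that agree on $KF$ with some element of $Q$. The sets $x+B$, for $x\in S$, are pairwise disjoint, and each has measure $\varepsilon^{|KF|}$. They lie in $T_F$, because $f(x+u)=fu$ and $(fu)|_F$ depends only on $u|_{KF}$. Hence
$$N(\cU^F)\,\varepsilon^{|KF|}\le\mu(T_F).$$
Take $F=F_n$. Since $|KF_n|/|F_n|\to1$, Proposition~\ref{P-tube} gives
$$\lim_{n\to\infty}\frac{1}{|F_n|}\log N(\cU^{F_n})\le\log\ddet f.\qedhere$$
\end{proof}

\section{Proof of $\rh(\alpha_f)\ge\log\ddet f$} \label{S-lower}

Here we cover the tube. Its definition involves the equations at the sites of $F$ only, so we must compare local solutions with global ones. Compactness and the following inequality accomplish this.

\begin{lemma} \label{L-Holder}
Let $D\subseteq\Gamma$ be nonempty and finite, and let $U\subseteq\Tb^\Gamma$ be a nonempty open set depending only on the coordinates in $D$. Then for every finite $F\subseteq\Gamma$,
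$$\mu\Big(\bigcap_{\gamma\in F}\sigma_\gamma^{-1}U\Big)\le\mu(U)^{|F|/|D|}.$$
\end{lemma}

\begin{proof}
Put $k=|D|$. For each $\gamma\in F$, let $\varphi_\gamma:\Tb^\Gamma\to[0,1]$ be a Borel function depending only on the coordinates in $D\gamma$. A given coordinate $u_s$ occurs in at most $k$ of these functions, since $s\in D\gamma$ means $\gamma\in D^{-1}s$. H\"older's inequality for $k$ functions, some of which may be the constant $1$, gives
$$\int_\Tb\prod_{\gamma\in F}\varphi_\gamma^{1/k}\,du_s\le\prod_{\gamma\in F}\Big(\int_\Tb\varphi_\gamma\,du_s\Big)^{1/k}.$$
The function $\int\varphi_\gamma\,du_s$ again depends only on the coordinates in $D\gamma$. So we can integrate out each $s\in DF$ in turn, and we obtain $\int\prod_\gamma\varphi_\gamma^{1/k}\,d\mu\le\prod_\gamma(\int\varphi_\gamma\,d\mu)^{1/k}$. Now take $\varphi_\gamma=1_U\circ\sigma_\gamma$, whose integral is $\mu(U)$.
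\end{proof}

\begin{proposition} \label{P-lower}
One has $\rh(\alpha_f)\ge\log\ddet f$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1/\|f\|_1$ and $0<\delta<1-\varepsilon$. Cover $\Tb$ by finitely many open arcs of length $\delta$, and let $\cV$ be the cover of $X_f$ by their preimages under $x\mapsto x_e$.

Let $D\subseteq\Gamma$ be nonempty and finite. Then $X_f$ is covered by $N(\cV^D)$ boxes $\{u\in\Tb^\Gamma:u_s\in I_s\text{ for all }s\in D\}$, where each $I_s$ is an open arc of length $\delta$. Enlarge each $I_s$ to the open arc $I_s+[0,\varepsilon]$, and let $U$ be the union of the enlarged boxes. Then $U$ is open, depends only on the coordinates in $D$, contains $X_f+Q$, and satisfies
\begin{equation} \label{E-U}
0<\mu(U)\le N(\cV^D)(\varepsilon+\delta)^{|D|}.
\end{equation}

If $u$ lies in $T_L$ for every nonempty finite $L\subseteq\Gamma$, then compactness of $Q$ gives $q\in Q$ with $fu=fq$, so $u\in X_f+Q\subseteq U$. The compact sets $T_L$ decrease as $L$ grows, so $T_L\subseteq U$ for some $L$. Fix such an $L$.

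The shifts commute with $f$ and preserve $Q$. Hence $\sigma_\gamma T_F\subseteq T_L\subseteq U$ whenever $L\gamma\subseteq F$, and Lemma~\ref{L-Holder} gives
$$\mu(T_F)\le\mu\Big(\bigcap_{\gamma\in\Int_LF}\sigma_\gamma^{-1}U\Big)\le\mu(U)^{|\Int_LF|/|D|}.$$
Take $F=F_n$ and let $n\to\infty$, with $D$, $U$ and $L$ fixed. By Proposition~\ref{P-tube} and \eqref{E-U},
$$\log\varepsilon+\log\ddet f\le\frac{1}{|D|}\log\mu(U)\le\frac{1}{|D|}\log N(\cV^D)+\log(\varepsilon+\delta).$$
This holds for every $D$. Letting $D$ run through the F{\o}lner sequence, we get
$$\log\ddet f\le\rh(\alpha_f)+\log(1+\delta/\varepsilon).$$
Finally let $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{T-main} and an Extension} \label{S-consequence}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Combine Propositions~\ref{P-upper} and \ref{P-lower}.
\end{proof}

We end by removing the invertibility assumption. For arbitrary $f\in\Zb\Gamma$, the Fuglede-Kadison determinant is given by
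$$\log\ddet f=\inf_{t>0}\tfrac12\tr\log(f^*f+t)=\inf_{t>0}\tfrac12\tr\log(ff^*+t).$$

\begin{theorem}[Li and Thom \cite{LT}] \label{T-LT}
Let $\Gamma$ be a countable amenable group, and let $f\in\Zb\Gamma$ satisfy $af\neq0$ for all nonzero $a\in\Zb\Gamma$. Then $\rh(\alpha_f)=\log\ddet f$.
\end{theorem}

\begin{proof}
Put $g=ff^*$. It is enough to check that $\det g_F>0$ for every $F$ and that \eqref{E-limit} holds, since the proofs of Propositions~\ref{P-tube}, \ref{P-upper} and \ref{P-lower} then apply unchanged. Such limit formulas were proved in greater generality in \cite[Theorem 1.4]{LT} and \cite[Theorem A]{Austin}. The case we need follows from the classical use of Jensen's inequality known as Peierls' inequality.

If $v\in\Zb\Gamma$ is nonzero and supported in $F$, then $f^*v=(v^*f)^*\neq0$, so $\langle g_Fv,v\rangle=\|f^*v\|_2^2>0$. Thus the positive semidefinite integer matrix $g_F$ is nonsingular, and $\det g_F\ge1$.

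Let $t>0$. Since $\det g_F\le\det(g+t)_F$, Lemma~\ref{L-Szego} gives
$$0\le\limsup_{n\to\infty}\frac{1}{|F_n|}\log\det g_{F_n}\le\tr\log(g+t).$$
Taking the infimum over $t$, we see that $\log\ddet f$ is finite and that the upper limit is at most $2\log\ddet f$.

For the reverse bound, let $\xi_1,\dots,\xi_{|F|}$ be an orthonormal basis of $\ell^2(F)$ consisting of eigenvectors of $g_F$. Jensen's inequality for the spectral measure of $g+t$ at each $\xi_j$ gives
\begin{align*}
\log\det(g+t)_F&=\sum_j\log\langle(g+t)\xi_j,\xi_j\rangle\ge\sum_j\langle(\log(g+t))\xi_j,\xi_j\rangle\\
&=|F|\,\tr\log(g+t)\ge2|F|\log\ddet f.
\end{align*}
Letting $t\to0$ gives $\log\det g_F\ge2|F|\log\ddet f$ for every $F$. This proves \eqref{E-limit}.
\end{proof}

\end{document}
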